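\documentclass{amsart}

\usepackage{amsmath, amssymb, amsthm}
\usepackage[british]{babel}
\usepackage{url}

\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\fd}{fd}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gal}{Gal}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Qb}{\overline{\QQ}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\hh}{\hat{h}}
\newcommand{\ff}{\mathfrak{f}}
\renewcommand{\epsilon}{\varepsilon}

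\newtheorem{thm}{Theorem}[section]
\newtheorem{con}[thm]{Conjecture}
\newtheorem{propo}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{D}[thm]{Definition}

\title[The uniform elliptic torsion anomalous conjecture]{The uniform elliptic torsion anomalous conjecture:\\ complex multiplication and codimension~$2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $V$ be a subvariety of a power $E^N$ of an elliptic curve. We bound the number of maximal $V$-torsion anomalous varieties in terms of $N$ and $\deg V$ alone in two cases: when $E$ is any CM curve and $V$ has any codimension, and when $E$ is any elliptic curve and $V$ has codimension $2$. For all $E$ and all $V$, we bound in the same terms the degree of each of these varieties and the degree of its field of definition over that of $V$. The bounds depend neither on $E$ nor on the height of $V$. We also prove the Zilber--Pink non-density statement for the CM fibres of the powers of the Legendre family.
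\end{abstract}

\maketitle

\section{Introduction}

Varieties are irreducible, and in this introduction they are defined over $\Qb$. We study subvarieties $V$ of a power $E^N$ of an elliptic curve $E$. Degrees refer to the sum of the pull-backs of $\mathcal{O}(2\cdot 0)$ from the $N$ factors. A \emph{translate} is a coset of a proper abelian subvariety, and a \emph{torsion variety} is a translate containing a torsion point. A variety which lies in no translate is \emph{transverse}.

The following notion goes back to Bombieri, Masser and Zannier \cite{BMZ}. We use the form given in \cite{CVV}.

\begin{D}
An irreducible component $Y$ of the intersection of $V$ with a torsion variety $B$ is \emph{$V$-torsion anomalous} if
\[ \codim Y<\codim V+\codim B. \]
It is \emph{maximal} if no other $V$-torsion anomalous variety contains it. Its \emph{relative codimension} is its codimension in the smallest torsion variety containing it.
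\end{D}

The Torsion Anomalous Conjecture, or Zilber--Pink Conjecture, predicts that the maximal $V$-torsion anomalous varieties are finite in number. In codimension $2$ it was proved by Checcoli, Veneziano and Viada \cite{CVV} for $E$ with CM, and by Hubschmid and Viada \cite{HV} for every $E$, with effective height bounds. Barroero and Dill \cite{BD}, building on Habegger and Pila \cite{HP}, extended the finiteness in codimension $2$ to all abelian varieties. A recent preprint of OpenAI \cite{OAI} proves it in every codimension, without an effective or uniform bound. For a fixed $E$, an argument of Zilber \cite{Zi} turns finiteness into a bound in terms of $E$, $N$ and $\deg V$. One expects that $E$ is irrelevant.

\begin{con}[Uniform Torsion Anomalous Conjecture]\label{con}
The number of maximal $V$-torsion anomalous varieties of $V\subset E^N$ is bounded in terms of $N$ and $\deg V$.
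\end{con}

In relative codimension $0$ this is the uniform Manin--Mumford statement, and for the product of a variety and a point it contains the uniform Mordell--Lang statement. Both are known, see David and Philippon \cite{DP} and Gao, Ge and K\"uhne \cite{GGK}. For curves, Dogra and Pandit \cite{DoP} obtain bounds which involve a prime of good reduction. Conjecture~\ref{con} would follow from the Zilber--Pink Conjecture for mixed Shimura varieties. According to \cite{SA}, Alp\"oge has announced a proof of the latter without publishing it.

We prove the following theorem.

\begin{thm}\label{th:main}
For all positive integers $N$ and $D$ there is a constant $c=c(N,D)$ with the following properties. Let $E$ be an elliptic curve and let $V\subset E^N$ be a subvariety of degree at most $D$.
\begin{enumerate}
\item If $E$ has CM, there are at most $c$ maximal $V$-torsion anomalous varieties.
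\item For every $E$, there are at most $c$ maximal $V$-torsion anomalous varieties of relative codimension at most $1$. In particular, if $\codim V=2$, there are at most $c$ maximal $V$-torsion anomalous varieties.
\item If $E$ and $V$ are defined over a number field $K$, then every maximal $V$-torsion anomalous variety has degree at most $c$ and is defined over an extension of $K$ of degree at most $c$.
\end{enumerate}
\end{thm}

Part (2) makes the finiteness theorem of \cite{HV} uniform. Parts (1) and (3) put no condition on $V$, and the constant in (1) does not depend on the discriminant. We do not prove Conjecture~\ref{con} when $E$ has no CM and $\codim V\geq 3$. Our constants are not effective, and we give no new height bound.

Behind part (1) there is a statement on the Legendre family $\cE\to\mathbb{A}^1\setminus\{0,1\}$ and its fibred powers $\cE^n$.

\begin{thm}\label{th:leg}
Let $\cX\subset\cE^n$ be a subvariety which dominates the base and on which the $n$ coordinates are linearly independent over $\ZZ$. The points of $\cX$ which lie in a CM fibre, and there in an algebraic subgroup of codimension at least $\dim\cX$, are not Zariski dense in $\cX$.
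\end{thm}

For curves this is due to Barroero \cite{Ba}, see also Ferrigno \cite{Fe}. Flat subgroup schemes are treated in \cite{BCGT}, under a non-degeneracy assumption.

The proof has three parts. In Section~\ref{sec:height} we bound from below the rank of the height pairing of a point whose coordinates have heights of different sizes. The plan is that of \cite{OAI}: one separates the scales, adds slower coordinates to faster factors, uses a product form of the Ax theorem, and combines the method of Vojta and Faltings \cite{Fa} with a comparison of two measures in the style of Ullmo and Zhang \cite{Zh2}. We give the proofs, because our curve $E$ varies. In particular the two measures must differ by an amount proportional to the height of $E$, and this requires their tropical limits, as studied by Gubler \cite{Gu}. Next we divide a dense set of points into levels, which gives parts (2) and (3). Finally, for CM curves, we use $p$-adic logarithms and lifts of Frobenius, in the spirit of Buium \cite{Bu} and of \cite{DoP}, together with a predimension like the one in \cite{Zi}.

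\section{Preliminaries}

\subsection{Sequences of elliptic curves}
We shall argue by contradiction, with a sequence of elliptic curves
\[ E_\nu:\ w^2=u(u-1)(u-\lambda_\nu),\qquad \lambda_\nu\in\Qb\subset\CC. \]
We fix a non-principal ultrafilter on the indices $\nu$. The words \emph{almost all} and the symbols $\lim$, $\ll$, $\asymp$ and $o(\cdot)$ refer to it. Let $\Omega$ be the field of sequences of algebraic numbers, modulo equality for almost all $\nu$. It is algebraically closed and contains $\Qb$ as the constant sequences. The element $\lambda=(\lambda_\nu)$ defines an elliptic curve $E$ over $\Omega$. We write $F_0$ for the algebraic closure of $\QQ(\lambda)$ in $\Omega$.

Subvarieties $X$ of $E^n$ correspond to sequences of subvarieties $X_\nu\subset E_\nu^n$ of bounded degree. The \emph{locus} of a point over an algebraically closed field $F\supset F_0$ is the smallest variety over $F$ containing it. A subset of $E^n(\Omega)$ is \emph{internal} if it is given by a sequence of subsets of the $E_\nu^n(\Qb)$. Countably many internal sets have a common point as soon as any finitely many of them do.

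We call a subset of $X(\Omega)$ \emph{general} if it is uncountable and meets every proper closed subset in a finite set. If $\dim X\geq1$, every dense internal subset contains a general one. Indeed, we can choose in it $\aleph_1$ points, each generic over the countable field generated by a field of definition and by its predecessors.

Let $\hh$ be the N\'eron--Tate height for $\mathcal{O}(2\cdot0)$, summed over the coordinates, and let $h(X)$ be the Weil height of the Chow point of $X$ in the Segre embedding. Over $\Omega$, heights are sequences of real numbers. A \emph{scale} is a sequence $H\gg1+h(\lambda)$, considered up to $\asymp$. We represent it by squares of integers. The smallest scale is $H_0\asymp 1+h(\lambda)$. We put
\[ \Omega(H)=\{\alpha: h(\alpha)\ll H\},\qquad \Omega^\circ(H)=\{\alpha: h(\alpha)=o(H)\}, \]
the second only if $H_0=o(H)$. These are algebraically closed fields containing $F_0$. A point $x$ is defined over $\Omega(H)$ if and only if $\hh(x)\ll H$, and a variety $X$ if and only if $h(X)\ll H$. The analogue holds for $\Omega^\circ(H)$. A variety with a dense set of points over one of these fields is defined over it.

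Put $k=\End(E)\otimes\QQ$ and $k_\nu=\End(E_\nu)\otimes\QQ$, embedded in $\CC$ by the action on the Lie algebra. Then $k\subset k_\nu$, and $k=\QQ$ if $\lambda\notin\Qb$, even when the $E_\nu$ have CM. Let $\FF\in\{\RR,\CC\}$ be the closure of $k_\nu$ for almost all $\nu$. Then $\hh$ is a hermitian form on the $\FF$-vector space $E_\nu(\Qb)\otimes\RR$.

For $x\in E^n(\Omega)$, let $\rk x$ be the dimension, for almost all $\nu$, of the $k_\nu$-span of the coordinates of $x_\nu$. It is the least dimension of an algebraic subgroup containing $x_\nu$. For a second tuple $\gamma$ we put $\rk(x/\gamma)=\rk(x,\gamma)-\rk\gamma$.

\subsection{Metrized line bundles}
For each $\nu$ we work over a sufficiently large number field $K$, whose places $v$ have the weights $n_v=[K_v:\QQ_v]/[K:\QQ]$. Put
\[ \ell_v=\epsilon_v+\bigl|\log|2|_v\bigr|+\bigl|\log|\lambda|_v\bigr|+\bigl|\log|1-\lambda|_v\bigr|, \]
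with $\epsilon_v=1$ at infinite places and $\epsilon_v=0$ otherwise. Thus $\sum n_v\ell_v\ll H_0$.

Let $\cL$ be $\mathcal{O}(2\cdot0)$ with its canonical metrics. It is generated by the sections $1$ and $u$. Let $\Theta$ be the homogeneous form of the duplication map in the coordinate $u$. The function $\psi_v=-\log\|1\|_v$ differs from $4^{-m}\log|\Theta^m(u,1)|_v$ by $O(4^{-m}\ell_v)$. Taking $m=0$ gives $\psi_v=\log^+|u|_v+O(\ell_v)$. Taking $m$ large shows that for each $\eta>0$ there is a $C$, depending only on $\eta$, with
\begin{equation}\label{eq:osc}
|u-u'|_v<e^{-C\ell_v}\ \Longrightarrow\ |\psi_v(u)-\psi_v(u')|\leq\eta\ell_v.
\end{equation}

For $a\in k_\nu^n$ let $\cL_a$ be the metrized $\QQ$-line bundle on $E_\nu^n$ obtained by pulling back $\cL$ under $x\mapsto a\cdot x$. By the theorem of the cube, a sum of such bundles depends only on the hermitian form $\sum|a\cdot z|^2$. For a family $f=(f_v)$ of functions, $\cA+f$ is $\cA$ with the metric at $v$ multiplied by $e^{-f_v}$. A real number $\theta$ stands for the family $(\epsilon_v\theta)$. A section is \emph{small} if its norm is at most $1$ everywhere.

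On a variety of dimension $d$ we write $(\cA^d)$ for geometric and $(\cA^{d+1})$ for arithmetic intersection numbers. Semipositive bundles with non-negative height, such as the $\cL_a$, are \emph{nef}, and nef bundles have non-negative intersection numbers.

\begin{thm}[{Zhang \cite{Zh1}; Yuan \cite{Yu}, \cite[Theorem 5.2.2]{YZ}}]\label{th:yuan}
Let $\cA$ and $\cB$ be nef on a projective variety of dimension $d$.
\begin{enumerate}
\item If the line bundle of $\cA$ is ample and the points with $h_\cA\leq\mu$ are dense, then $(\cA^{d+1})\leq(d+1)\mu\,(\cA^d)$.
\item If $(\cA^{d+1})>(d+1)(\cA^d\cB)$, then a positive multiple of $\cA-\cB$ has a non-zero small section.
\end{enumerate}
\end{thm}

\subsection{The product theorem}

\begin{thm}[Faltings \cite{Fa}, Evertse \cite{Ev}]\label{th:prod}
For $d\geq1$ and $0<\sigma<1$ there is a $c$ with the following property. Let $G\neq0$ be a polynomial over $\Qb$ in $d$ variables, divided into blocks $t_1,\dots,t_r$. Suppose that its degree in $t_i$ is at most $\delta_i$, where $\delta_i\geq c\,\delta_{i+1}$. Then there are polynomials $G_i(t_i)\neq0$ with
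\[ \deg G_i\leq c,\qquad \delta_i\,h(G_i)\leq c\,(h(G)+\delta_1), \]
such that at every point where no $G_i$ vanishes, some derivative $\partial^\alpha G$ with $\sum|\alpha_i|/\delta_i\leq\sigma$ is non-zero.
\end{thm}

We indicate how this follows from the usual form. Let $Z_\tau$ be defined by the derivatives of weighted order at most $\tau$, and put $\epsilon=\sigma/(d+1)$. Each point of $Z_\sigma$ lies on a common component of $Z_{l\epsilon}$ and $Z_{(l+1)\epsilon}$ for some $l\leq d$. By \cite[Theorems 1 and 2]{Ev}, such a component is a product whose factors satisfy the above bounds for degree and height. If the factors have codimensions $e_i$, its multiplicity in $Z_{l\epsilon}$ is $\gg\prod\delta_i^{e_i}$. By \cite[Proposition 2.3]{Fa}, the multiplicities of all components with these $e_i$ add up to at most $d!\prod\delta_i^{e_i}$. So the number of components is bounded, and we multiply their equations.

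\subsection{The Ax theorem}
We fix an isomorphism $\Omega\cong\CC$ over $\Qb$, and use it to view varieties over $\Omega$ as complex varieties. Let $X=\prod X_i$ with $X_i\subset E^{n_i}$, and put $n=\sum n_i$. We identify $\CC^n$ with the invariant $1$-forms on $E^n$. A subspace $R\subset\CC^n$ \emph{spans} $X$ if it spans the cotangent space of $X$ at some smooth point.

A subspace $W\subset k^n$ defines a quotient of $E^n$ up to isogeny. Let $\fd_X(W)$ be the dimension of the generic fibre of $X$ over its image in this quotient. We call $W$ \emph{graded} if it is a sum of subspaces $W_i\subset k^{n_i}$, and we keep the letter $W$ for its scalar extensions. The following lemma is essentially the product tangent obstruction of \cite{OAI}.

\begin{lem}\label{lem:ax}
If $\dim R/(R\cap W)\geq\fd_X(W)$ for all graded $W$, then $R$ spans $X$.
\end{lem}

\begin{proof}
Suppose that $R$ does not span $X$. Through a very general point of $X$ there is an irreducible analytic germ $S$ of positive dimension on which $R$ vanishes. Let $Y$ be its Zariski closure, let $B$ be the abelian subvariety generated by $Y-Y$, and let $W$ be the annihilator of $B$. The Ax theorem (\cite{Ax}, \cite[\S5]{HP}) gives
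\[ \dim B-\dim Y\leq\dim(R^\perp\cap\operatorname{Lie}B)-\dim S. \]
Hence $\dim R/(R\cap W)<\dim Y\leq\fd_X(W)$.

It remains to make $W$ graded. Let $g_s$ act on the $i$-th block as multiplication by $s^i$. The tangent spaces of $X$ are graded, so no $g_sR$ spans $X$. As $k$ is countable, a single $W$ satisfies $\dim R/(R\cap g_s^{-1}W)<\fd_X(W)$ for infinitely many $s$. This condition is Zariski closed. So it still holds with $g_s^{-1}W$ replaced by $W'=\lim_{s\to0}g_s^{-1}W$, which is graded and defined over $k$. Finally, $\fd_X(W)$ is the generic dimension of $T_xX\cap W^\perp$. This is invariant under $g_s$ and upper semicontinuous in $W$, so $\fd_X(W')\geq\fd_X(W)$. Thus $W'$ contradicts the hypothesis.
\end{proof}

\subsection{Local measures}
Consider one curve $E_\nu$, with invariant $j$. We call a place \emph{relevant} if it is infinite or if $|j|_v>1$, and we put $\kappa_v=\epsilon_v+\log^+|j|_v$. Then
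\begin{equation}\label{eq:kappa}
\sum n_v\kappa_v=1+h(j)\asymp H_0.
\end{equation}
We represent an infinite place by an embedding which is the identity on $k_\nu$. There $E_\nu(\CC)=\CC/(\ZZ+\tau\ZZ)$ with $\tau$ in the usual fundamental domain, so that $\operatorname{Im}\tau\asymp\kappa_v$, and we write points as $a+b\tau$ with $a,b\in\RR/\ZZ$. At a finite relevant place the curve is a Tate curve $\mathbb{G}_m/q^\ZZ$, and we put $a=0$ and $b=\log|\cdot|_v/\log|q|_v$. In both cases we get a map $\beta_v=(a,b)$ from the analytic space of $E_\nu^n$ to $(\RR/\ZZ)^{2n}$.

Let $Z\subset E_\nu^n$ have dimension $d$. We attach to it a measure $T_v(Z)$ on $(\RR/\ZZ)^{2n}$ with values in the semipositive hermitian forms on $\bigwedge^d\CC^n$. At an infinite place, $T_v(Z)(\phi)$ is the image of the volume form $|\phi|^2$ on $Z$, normalized so that $E_\nu$ has area $1$. At a finite place, $b(Z)$ is a finite union of $d$-dimensional polytopes $\Delta$ with tropical multiplicities $m_\Delta$, and
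\[ T_v(Z)(\phi)=\sum_\Delta m_\Delta\,|\phi(\xi_\Delta)|^2\,\mathrm{Leb}_\Delta. \]
Here $\xi_\Delta$ is the primitive integral $d$-vector tangent to $\Delta$, and it normalizes the Lebesgue measure. In both cases $T_v(Z\times Z')=T_v(Z)\otimes T_v(Z')$.

We identify a tuple $\phi=(\phi_1,\dots,\phi_d)$ with its exterior product. For $\phi_l\in k_\nu^n$ we have
\begin{equation}\label{eq:MA}
\beta_{v*}\,c_1\bigl((\cL_{\phi_1}+\dots+\cL_{\phi_d})|_Z\bigr)_v^d=2^dd!\;T_v(Z)(\phi).
\end{equation}
At finite places this is Gubler's formula, see \cite[\S9]{Gu} and \cite{GS}. From \cite{GS} we also use that, at such a place, the sum of the $n$ pull-backs of $\cL$, twisted by a function $\kappa_v\chi(b)$, is semipositive if $|b|^2+\chi(b)$ is convex on $\RR^n$.

For $X$ over $\Omega\cong\CC$ we put $Q_X(\phi)=\int_X|\phi|^2$, with the same normalization. Thus $Q_X(\phi)>0$ if and only if $\phi_1,\dots,\phi_d$ span $X$.

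\begin{lem}\label{lem:mass}
For almost all $\nu$ and all relevant $v$, the total mass of $T_v(X_\nu)$ is $Q_X$. If $k=\QQ$, then $Q_X$ has real coefficients.
\end{lem}

\begin{proof}
The Hodge classes on $E^n$ are generated by divisors \cite[\S3]{Go}. So $X$ is homologous to a rational combination of abelian subvarieties. This relation can be read in \'etale cohomology, hence it holds for almost all $X_\nu$ and in every complex embedding. The total mass of an abelian subvariety depends only on its equations, and it is a multiple of $|\phi(\xi)|^2$ with $\xi$ decomposable over $k$. This settles the infinite places and the last assertion.

If there is a finite relevant place, then $k=\QQ$. The difference of the two masses lies in the real span of the forms $|\phi(\xi)|^2$ with $\xi$ real and decomposable. By \eqref{eq:MA} it vanishes at all real decomposable $\phi$. So it is orthogonal to this span, and it is zero.
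\end{proof}

\begin{lem}\label{lem:limit}
Consider a sequence of elliptic curves, of relevant places $v_m$, and of subvarieties $Z_m$ of their $n$-th powers, of dimension $d\geq1$ and bounded degree. Suppose that either
\begin{enumerate}
\item[(a)] the $v_m$ are infinite and $\kappa_{v_m}$ is bounded, or
\item[(b)] the $v_m$ are infinite and $\kappa_{v_m}\to\infty$, or
\item[(c)] the $v_m$ are finite.
\end{enumerate}
In cases \textup{(b)} and \textup{(c)}, project the measures to the coordinates $b$. Then a subsequence of the $T_{v_m}(Z_m)$ converges weakly to a measure $T$ of the form
\[ T(\phi)=|\phi(\xi_\beta)|^2\,d\mu(\beta), \]
where $\mu$ is a positive measure and the $\xi_\beta$ are non-zero decomposable $d$-vectors.
\end{lem}

\begin{proof}
The masses are bounded, so a limit $T$ exists. In case (a) we may assume that the periods converge and, by Bishop's theorem, that the $Z_m$ converge as currents to an effective analytic cycle. Its tangent spaces give the $\xi_\beta$.

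In cases (b) and (c) the claim is local. After a translation we work in a compact part of the cube $(0,\frac12)^n$. There the $x$-coordinate of the Tate model satisfies $\log|x|/\log|q|=b+o(1)$, with no error in case (c). Any $d+1$ of these coordinates satisfy an equation of bounded degree on $Z_m$. At each point, two of its terms have the same size, up to a bounded factor in case (b). So $b(Z_m)$ lies within $o(1)$ of a bounded number of affine subspaces of dimension at most $d$, whose directions belong to a finite set. In case (c) it lies in their union. Hence the support of $T$ lies in finitely many such subspaces.

Let $e_I$ be a standard basis vector of $\bigwedge^d\CC^n$. The projection of $T(e_I)$ to the coordinates $b_I$ is a multiple of the Haar measure, since this holds before the limit. So affine subspaces of dimension less than $d$ are null sets. It is thus enough to treat an open set in which the support lies in one $d$-plane $\Pi$. We must show that $T(dg\wedge e_J)=0$ there, for every affine function $g$ vanishing on $\Pi$ and every $J$ with $d-1$ elements.

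In case (c), each measure is a sum of boundedly many pieces, each carried by a plane of fixed direction and tangent to it. Only pieces whose plane tends to $\Pi$ contribute, and the claim follows. In case (b), let $\chi\geq0$ be a smooth cut-off function of $b$ and let $\omega$ be the flat K\"ahler form. By Stokes' theorem, $\int_{Z_m}dd^c(\chi g^2)\wedge\omega^{d-1}=0$. On $\Pi$ the Hessian of $\chi g^2$ is $2\chi\,dg^2$. In the limit we get $\sum_J\int\chi\,T(dg\wedge e_J)=0$, as required.
\end{proof}

\section{Heights of different sizes}\label{sec:height}

In this section we fix scales $H_0,H_1,\dots,H_r$ with $H_{i-1}=o(H_i)$, and integers $n_i\geq0$ with sum $n$. We write points $y=(y_0,\dots,y_r)$ of $E^n$ and vectors $a\in\FF^n$ in blocks of these sizes. If $\hh(y_i)\ll H_i$ for all $i$, then
\[ q_y(a)=\lim\hh\Bigl(\sum_iH_i^{-1/2}\,a_i\cdot y_i\Bigr) \]
is a semipositive hermitian form on $\FF^n$. Our aim is a lower bound for its rank.

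\subsection{The auxiliary section}\label{ss:aux}
Let $X=\prod X_i$ have dimension $d\geq1$, where $X_i\subset E^{n_i}$ has dimension $d_i$ and is defined over $\Omega(H_i)$. We assume that no coordinate $X\to E$ is identically zero. We say that $X$ has \emph{small height} if $n_0=0$ and $X_i$ is defined over $\Omega^\circ(H_i)$ for all $i\geq1$.

Let $\cM_i$ be $H_i^{-1}$ times the sum of the pull-backs of $\cL$ from the factors of $E^{n_i}$, and put $\cM=\sum\cM_i$. All intersection numbers are taken on $X_\nu$. By Noether normalization we choose a tuple $t_i$ of $d_i$ integral linear forms in the $u$-coordinates which is finite on the affine part of $X_i$. Each affine coordinate $z$ of $X_i$ has a monic minimal polynomial $P_z(t_i,Z)$, with coefficients in the field of definition of $X_i$. The points at which the $t_i$ are roots of unity are dense in $X_\nu$. They satisfy $h_\cM\ll1$, and $h_\cM=o(1)$ if $X$ has small height. By Theorem~\ref{th:yuan}(1),
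\begin{equation}\label{eq:M}
(\cM^{d+1})\ll(\cM^d),\quad\text{and }(\cM^{d+1})=o\bigl((\cM^d)\bigr)\text{ if $X$ has small height.}
\end{equation}

A \emph{frame} is a tuple $\phi\in(\FF^n)^d$ with $Q_X(\phi)>0$ and $\sum|\phi_l|^2<1$. Given a frame, we choose vectors in $k_\nu^n$ tending to the $\phi_l$, multiply their $i$-th blocks by $H_i^{-1/2}$, and let $\cN$ be the sum of the corresponding $d$ bundles $\cL_a$. Then $\cM-\cN$ is a finite sum of bundles $\cL_a$, and $\lim h_\cN(y)=\sum_lq_y(\phi_l)$. As $X$ is a product, \eqref{eq:MA} and Lemma~\ref{lem:mass} give
\begin{equation}\label{eq:N}
(\cN^d)\asymp\prod H_i^{-d_i}\asymp(\cM^d).
\end{equation}

A \emph{test function} $f$ consists, for each $\nu$ and each relevant $v$, of a function
\[ f_v=H_0^{-1}\kappa_v\,\chi_v\circ\beta_v \]
on $E_\nu^{n_0}$. We require that $\chi_v$ is smooth with values in $[0,1]$, that $\cM_0\pm f_v$ is semipositive, and that at infinite places $\chi_v\circ\beta_v$ is $1$-Lipschitz for the flat metric in which $E_\nu$ has area $1$. We put $f_v=0$ at the other places.

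\begin{propo}\label{pr:aux}
Let $\cD=\cN-\epsilon\cM+f+\theta$, with $\epsilon\in[0,1)$ rational, $f$ a test function and $\theta$ a bounded sequence. Suppose that for almost all $\nu$ a positive multiple of $\cD$ has a non-zero small section. Then for all $\eta,C>0$ there are closed subsets $Y_i\subsetneq X_i$ such that
\[ \lim h_\cD(y)\geq-\eta \]
for all $y\in X(\Omega)$ with $y_i\notin Y_i$ and $\hh(y_i)\leq CH_i$ for all $i$. If $X$ has small height, $f=0$ and $\theta=o(1)$, then $Y_i$ can be chosen over $\Omega^\circ(H_i)$.
\end{propo}

\begin{proof}
Let $s\neq0$ be a small section of $m\cD$. Taking powers, we may assume that $m=l^2$, with $l$ as large and as divisible as we wish in terms of $\nu$. Write $\cM-\cN=\sum\cL_a$. Let $S$ be the set of products $\prod(la)^*e_a$ with $e_a\in\{1,u\}$. These are sections of $m(\cM-\cN)$, and at every point
\begin{equation}\label{eq:peak}
\log\max_{s'\in S}\|s'\|_v=O_\nu(\ell_v),
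\end{equation}
with a constant independent of $m$. We take $m$ so large that the weighted sum of these errors is $o(m)$. For $s'\in S$, the product $F=ss'$ is a section of the line bundle underlying $m(1-\epsilon)\cM$. We view it as a regular function on the affine part of $X_\nu$. Then
\begin{equation}\label{eq:F}
\log|F|_v=\log\|s\|_v+\log\|s'\|_v+m(1-\epsilon)\sum_{i,e}H_i^{-1}\psi_v(u_{i,e})+mf_v+m\epsilon_v\theta,
\end{equation}
where $u_{i,e}$ runs over the $u$-coordinates of the $i$-th block.

Choose $s'$ with $F\neq0$, and let $G\in\Qb[t_0,\dots,t_r]$ be the norm of $F$. The equations $P_z$ bound the $u_{i,e}$ in terms of $t_i$. So \eqref{eq:F} shows that $G$ has degree at most $\delta_i=C_1m/H_i$ in $t_i$. Applied on the unit polydiscs, it shows that $h(G)\ll m$, and that $h(G)=o(m)$ in the situation of the last assertion. We apply Theorem~\ref{th:prod} to the non-empty blocks, with a $\sigma$ to be chosen. The polynomials $G_i$ have bounded degree, so they define polynomials over $\Omega$. In the situation of the last assertion, $h(G_i)=o(H_i)$.

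Let $Y_i$ be the union of the complement of the affine part of $X_i$ and of the zero sets of $G_i$, of the $\partial P_z/\partial Z$, and of those $w$-coordinates which do not vanish identically. Let $y$ be as in the statement. Then $X_\nu$ is smooth at $y$, with local coordinates $t$, and $s$ divides $G$ in the local ring. So there is an $\alpha$ with
\[ \partial^\alpha s(y)\neq0,\qquad\sum|\alpha_i|H_i\leq C_1\sigma m. \]
We choose $\alpha$ so that this sum is minimal. Then $\partial^\alpha s(y)$ is a well-defined element of the fibre of $m\cD$, and $\partial^\alpha(ss')(y)=\partial^\alpha s(y)\,s'(y)$.

Let $\ell_{i,v}=\ell_v+\sum\bigl|\log|x|_v\bigr|$, where $x$ runs over the non-zero numbers among the coordinates of $y_i$, the coefficients of the $P_z$ of the $i$-th block, and the values at $y_i$ of their derivatives $\partial P_z/\partial Z$. Then $\sum n_v\ell_{i,v}\leq C_2H_i$. Fix $\eta'>0$. If $C_3$ is large, the implicit function theorem shows that the coordinates $z$ are analytic on the polydisc
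\[ |t_i-t_i(y)|_v<e^{-C_3\ell_{i,v}}\qquad(0\leq i\leq r), \]
and that $|z-z(y)|_v<e^{-C_3\ell_{i,v}/2}$ there. By \eqref{eq:osc}, we may assume that each $\psi_v(u_{i,e})$ varies by at most $\eta'\ell_v$ on the polydisc. We may also assume that $f_v$ varies by at most $\eta'\kappa_v/H_0$. Indeed, at a finite place the polydisc lifts to $\mathbb{G}_m^{n_0}$, so $b$ is constant on it. At an infinite place we integrate $du/w$, and use that the area of $E_\nu$ for this form is $\gg1/\max(1,|\lambda|_v)$. The constant $C_3$ depends only on $\eta'$ and on the degrees of the $P_z$.

At each place we now choose $s'\in S$ with $\|s'(y)\|_v$ maximal, and apply Cauchy's inequality to $ss'$. By \eqref{eq:peak} and \eqref{eq:F},
\[ \log\Bigl\|\frac{\partial^\alpha s(y)}{\alpha!}\Bigr\|_v\leq C_3\sum_i|\alpha_i|\ell_{i,v}+\eta'm\,\frac{n\ell_v+\kappa_v}{H_0}+O_\nu(\ell_v). \]
Summing over $v$ and dividing by $m$, we get
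\[ -h_\cD(y)\leq C_1C_2C_3\sigma+C_4\eta'+o(1). \]
No constant depends on $\sigma$, and $C_4$ does not depend on $\eta'$. We choose first $\eta'$ and then $\sigma$.
\end{proof}

\begin{propo}\label{pr:high}
Suppose that $X$ has small height, that $X_i$ is the locus of $y_i$ over $\Omega^\circ(H_i)$, and that $\hh(y_i)\ll H_i$. If $\ker q_y$ spans $X$, then $q_y=0$.
\end{propo}

\begin{proof}
Choose a frame in $\ker q_y$. By \eqref{eq:N} there is a rational $\epsilon\in(0,1)$ with $(\cN^d)\geq2d\epsilon(\cM^d)$. For $\theta>0$ we have
\[ \bigl((\cN+\theta)^{d+1}\bigr)\geq(d+1)\theta(\cN^d),\qquad\bigl((\cN+\theta)^d\cM\bigr)\leq(\cM^{d+1})+d\theta(\cM^d). \]
By \eqref{eq:M}, Theorem~\ref{th:yuan}(2) applies to $\cN+\theta$ and $\epsilon\cM$ for some $\theta=o(1)$. The $y_i$ avoid the sets $Y_i$ of Proposition~\ref{pr:aux}, for every $\eta$. Hence $\epsilon\lim h_\cM(y)\leq\lim h_\cN(y)=0$.
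\end{proof}

\subsection{The lowest scale}
We keep $X$ as in Subsection~\ref{ss:aux}. For a frame $\phi$, let $\mu_{\phi,v}$ be the projection of the probability measure $T_v(X_\nu)(\phi)/Q_X(\phi)$ to the block with index $0$. For a test function $f$, \eqref{eq:MA} gives
\[ I_\phi(f):=\lim\frac{(\cN^df)}{(\cN^d)}=\lim\sum_v\frac{n_v\kappa_v}{H_0}\int\chi_v\,d\mu_{\phi,v}. \]
We shall use these notions for $X^2=\prod X_i^2$. Throughout this subsection we assume that $\dim X_0\geq1$, and that $R\subset\FF^n$ is a subspace whose complex span $R_\CC$ has the following property:
\begin{equation}\label{eq:R}
R^\zeta=\{a\in R_\CC:a_0\cdot\zeta=0\}\text{ spans $X$ for every }\zeta\in\CC^{n_0}.
\end{equation}

\begin{lem}\label{lem:gap}
On $X^2$ there are frames $\Phi,\Phi'$ in $R\oplus R$ and a test function $f$ with $I_\Phi(f)>I_{\Phi'}(f)$.
\end{lem}

\begin{proof}
Choose a finite set $S$ of frames in $R\oplus R$ such that the tensors $\Phi\otimes\overline\Phi$ with $\Phi\in S$ span those of all such frames. Consider the $\nu$ for which Lemma~\ref{lem:mass} holds for all $X_i$. We claim that there is an $\eta>0$ such that, for each of them and each relevant $v$, some $\Phi,\Phi'\in S$ and some $\chi_v$ as in the definition of a test function satisfy
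\[ \int\chi_v\,d(\mu_{\Phi,v}-\mu_{\Phi',v})\geq\eta. \]
The lemma follows from the claim. Indeed, one pair works for a fixed positive proportion of the sum \eqref{eq:kappa}, and we put $\chi_v=0$ at the remaining places.

If the claim is false, we get a sequence of pairs $(\nu,v)$ along which the best $\eta$ tends to $0$. We may assume that Lemma~\ref{lem:limit} applies to the $X_{0,\nu}$. The projections of the $T_v(X_\nu)$ then converge to $Q_\beta\,d\mu(\beta)$, where
\[ Q_\beta=|\cdot(\xi_\beta)|^2\otimes Q_{X_1}\otimes\dots\otimes Q_{X_r},\qquad\int Q_\beta\,d\mu=Q_X. \]
Let $\chi$ be a smooth function on the torus, depending only on $b$ in cases (b) and (c). For small fixed $\epsilon$, the functions $\frac12\pm\epsilon\chi$ are allowed as $\chi_v$ along the whole sequence. So all the $\mu_{\Phi,v}$ have the same limit. Fix a frame $\phi^0$ of $X$ in $R$ and put $\rho(\beta)=Q_\beta(\phi^0)/Q_X(\phi^0)$. Then, for all $\Phi\in(R\oplus R)^{2d}$ and almost every $(\beta,\beta')$,
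\begin{equation}\label{eq:prop2}
(Q_\beta\otimes Q_{\beta'})(\Phi)=\rho(\beta)\rho(\beta')\,(Q_X\otimes Q_X)(\Phi).
\end{equation}
Taking $\Phi=\phi\oplus\phi^0$, we find for all $\phi\in R^d$ that
\begin{equation}\label{eq:prop1}
Q_\beta(\phi)=\rho(\beta)Q_X(\phi).
\end{equation}

If $\FF=\RR$ we need a little more. Let $\alpha\in R^{d-1}$ and $a,a'\in R$, and put $\phi=\alpha\wedge a$ and $\phi'=\alpha\wedge a'$. Let $g_\beta$ and $g$ be the hermitian products of $\phi$ and $\phi'$ for $Q_\beta$ and $Q_X$. By Lemma~\ref{lem:mass} the number $g$ is real, and \eqref{eq:prop1} gives $\operatorname{Re}g_\beta=\rho(\beta)g$. The tuple $\Phi=((\alpha,0),(0,\alpha),(a,a),(a',a'))$ has the component $\pm(\phi\otimes\phi'-\phi'\otimes\phi)$ in bidegree $(d,d)$. For this $\Phi$, the left side of \eqref{eq:prop2} is
\[ Q_\beta(\phi)Q_{\beta'}(\phi')+Q_\beta(\phi')Q_{\beta'}(\phi)-2\operatorname{Re}(g_\beta\overline{g_{\beta'}}). \]
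Hence $\operatorname{Im}g_\beta\operatorname{Im}g_{\beta'}=0$ almost everywhere, and so $g_\beta=\rho(\beta)g$. Thus \eqref{eq:prop1} also holds for $\alpha\wedge(a+ia')$.

These identities are linear conditions on $Q_\beta-\rho(\beta)Q_X$, which lies in a space of finite dimension. So there is a $\beta$ with $\rho(\beta)>0$ at which they all hold. Let $\zeta\neq0$ lie in the plane of $\xi_\beta$. By \eqref{eq:R} there is a $\phi\in(R^\zeta)^d$ with $Q_X(\phi)>0$. If $\FF=\RR$, the real vectors of $R^\zeta$ span a subspace of codimension at most $1$, so we can take $d-1$ entries of $\phi$ to be real. In either case \eqref{eq:prop1} gives $Q_\beta(\phi)>0$. But all entries of $\phi$ vanish on $\zeta$, so $Q_\beta(\phi)=0$. This contradiction proves the claim.
\end{proof}

A sequence of points of a variety is \emph{generic} if every proper closed subset contains only finitely many of its terms.

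\begin{propo}\label{pr:low}
There is no sequence $y^{(1)},y^{(2)},\dots$ in $X(\Omega)$ such that the $y_i^{(m)}$ form a generic sequence of $X_i$ for each $i$, that $\hh(y_i^{(m)})\leq CH_i$ with a fixed $C$, and that $q_{y^{(m)}}$ tends to $0$ on $R$.
\end{propo}

\begin{proof}
We work on $X^2$, of dimension $e=2d$. Take $\Phi,\Phi',f$ from Lemma~\ref{lem:gap}, and let $\cN$ belong to $\Phi$. The bundles $\cN$, $\cM$ and $\cM+f$ are nef. Their mixed arithmetic intersection numbers are at most $((2\cM+f)^{e+1})$, which is $\ll(\cN^e)$ by the proof of \eqref{eq:M} and by \eqref{eq:N}. For small rational $\epsilon>0$ put
\[ \theta=\epsilon I_\Phi(f)-c\epsilon^2,\qquad\cA=\cN+\epsilon(\cM+f),\qquad\cB=\epsilon\cM+\theta. \]
If $\theta>0$, then $\cA$ and $\cB$ are nef, and
\[ \frac{(\cA^{e+1})}{e+1}-(\cA^e\cB)\geq\epsilon(\cN^ef)-\theta(\cN^e)-O(\epsilon^2)(\cN^e). \]
This is positive for a large $c$ independent of $\epsilon$. By Theorem~\ref{th:yuan}(2) and Proposition~\ref{pr:aux}, with $\eta=\epsilon^2$,
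\[ \sum_lq_y(\Phi_l)+\epsilon\lim h_f(y)\geq\epsilon I_\Phi(f)-(c+1)\epsilon^2 \]
for all $y\in X^2(\Omega)$ with $\hh(y_i)\leq2CH_i$ whose blocks avoid certain proper closed subsets. If $\theta\leq0$, this inequality is trivial.

We add the same inequality for $\Phi'$ and the test function given by the $1-\chi_v$. The terms $h_f(y)$ cancel, and we obtain
\[ \sum_lq_y(\Phi_l)+\sum_lq_y(\Phi_l')\geq\epsilon\bigl(I_\Phi(f)-I_{\Phi'}(f)\bigr)-O(\epsilon^2). \]
Fix $\epsilon$ so that the right side is positive. If $m$ is large, and $m'$ is large in terms of $m$, then $y=(y^{(m)},y^{(m')})$ avoids the closed subsets. For these points the left side tends to $0$, a contradiction.
\end{proof}

\subsection{The rank of the height pairing}
We call $y\in E^n(\Omega)$ \emph{graded} if $\hh(y_i)\ll H_i$ for all $i$, and $\hh(a\cdot y_i)\asymp H_i$ for all $i\geq1$ and all non-zero $a\in k^{n_i}$. Put $F_i=\Omega^\circ(H_i)$ for $i\geq1$. Let $Z_i(y)$ be the locus of $y_i$ over $F_i$, for $0\leq i\leq r$, and let $Z(y)=\prod Z_i(y)$.

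\begin{thm}\label{th:rank}
\begin{enumerate}
\item If $n_0=0<n$, every graded point $y$ satisfies $\rank q_y>\codim Z(y)$.
\item Let $n_0\geq1$. Let $\Sigma$ be an uncountable set of graded points on which $y\mapsto a\cdot y_0$ is injective for every non-zero $a\in\End(E)^{n_0}$. Then some $y\in\Sigma$ satisfies $\rank q_y\geq\codim Z(y)$.
\end{enumerate}
\end{thm}

\begin{proof}
We use induction on $n$, and write $R_y=\ker q_y$. Let $W$ be a graded subspace. The image $y'$ of $y$ in the corresponding quotient is a graded point, with
\[ R_{y'}=R_y\cap W,\qquad\dim Z(y')=\dim Z(y)-\fd_{Z(y)}(W). \]

(1) Suppose that $\dim R_y\geq\dim Z(y)$. By induction, $\dim R_{y'}\leq\dim Z(y')$ for every proper $W$. So $R_y$ spans $Z(y)$ by Lemma~\ref{lem:ax}. As $y$ is graded, $\dim Z(y)\geq1$ and $q_y\neq0$. This contradicts Proposition~\ref{pr:high}.

(2) Suppose that $\dim R_y>\dim Z(y)$ for all $y\in\Sigma$. For each proper $W$, the inequality $\dim R_{y'}\leq\dim Z(y')$ has only countably many exceptions, by (1) or by induction. Removing them, we have
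\begin{equation}\label{eq:strict}
\dim R_y/(R_y\cap W)>\fd_{Z(y)}(W)
\end{equation}
for all $y\in\Sigma$ and all proper graded $W$.

For $i\geq1$ choose $z_i\in E^{s_i}(F_i)$ whose $u$-coordinates are a transcendence basis over $F_0$ of a field of definition of $Z_i(y)$. Put $\tilde y_i=(y_i,z_i)$, $\tilde y_0=y_0$ and $s=\sum s_i$. As $F_0$ is countable, we may shrink $\Sigma$ so that the $s_i$, the loci of the $\tilde y_i$ over $F_0$, and a constant $C$ with $\hh(\tilde y_i)\leq CH_i$ are independent of $y$. Then the function $\fd_{Z(y)}$ is also independent of $y$.

As $\Sigma$ is uncountable, it contains a point $y^*$ and distinct points $y^{(m)}$ with $q_{y^{(m)}}\to q_{y^*}$. After passing to a subsequence, the $\tilde y_i^{(m)}$ form a generic sequence of a variety $X_i$. This variety is defined over $\Omega(H_i)$, no coordinate vanishes identically on it, and $\dim X_0\geq1$. Put $R=R_{y^*}$. Since $\hh(z_i)=o(H_i)$, the forms $q_{\tilde y^{(m)}}$ tend to $0$ on $R\oplus\FF^s$. To contradict Proposition~\ref{pr:low}, it remains to show that $R^\zeta\oplus\CC^s$ spans $X=\prod X_i$ for every $\zeta$.

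For large $m$, the variety $X$ is smooth at $\tilde y^{(m)}$, and the projection $X\to E^s$ has constant rank near this point. Let $X'$ be the component of the fibre through it. It is a product, it lies in $Z(y^{(m)})$, and it contains $y^{(m)}$, whose blocks are generic in the $Z_i(y^{(m)})$. By semicontinuity of the dimension of fibres and by \eqref{eq:strict}, every proper graded $W$ satisfies
\[ \fd_{X'}(W)\leq\fd_{Z(y^*)}(W)\leq\dim R/(R\cap W)-1\leq\dim R^\zeta/(R^\zeta\cap W). \]
By Lemma~\ref{lem:ax}, $R^\zeta$ spans $X'$. Hence $R^\zeta\oplus\CC^s$ spans $X$.
\end{proof}

\section{Proof of the main theorem}

We first translate the problem into a question on points. For a subvariety $Y$ of $E_\nu^N$, let $e(Y)$ be the codimension of $Y$ in the smallest algebraic subgroup containing it. If $Y$ is $V$-torsion anomalous, then $e(Y)$ is its relative codimension, and $e(Y)<\codim V$. Conversely, every $X\subset V$ with $e(X)<\codim V$ lies in a $V$-torsion anomalous variety. So a maximal $V$-torsion anomalous variety $Y$ has the property
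\begin{equation}\label{eq:opt}
Y\subset X\subset V\ \text{ and }\ e(X)\leq e(Y)\quad\Longrightarrow\quad X=Y.
\end{equation}
Choose a dominant coordinate projection $Y\to E_\nu^{\dim Y}$. The points above torsion points are dense in $Y$, and they lie in algebraic subgroups of dimension at most $e(Y)$.

On the other hand, every variety $X\subset E^N$ over $\Omega$ has, after an isogeny, the form $X'\times\{\gamma\}$ with $X'$ transverse in some $E^n$. For almost all $\nu$ we then have
\begin{equation}\label{eq:defect}
e(X_\nu)\leq\codim X'+\rk\gamma.
\end{equation}
Our task is therefore to prove $\rk(x/\gamma)\geq\codim X'$ for suitable points $x$ of $X'$.

\subsection{The levels of a general set}\label{ss:levels}
Let $X\subsetneq E^n$ be transverse and let $\Sigma\subset X(\Omega)$ be general. We construct a finite list of \emph{levels}, replacing $\Sigma$ by uncountable subsets when needed. Each level has a scale $H(x)$ and a point $y(x)$ for every $x\in\Sigma$, and an integer $c\geq1$.

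We start with $\pi=\mathrm{id}$. At each step we have a surjective homomorphism $\pi:E^n\to E^l$, and we put $Y=\pi X$. If $Y=E^l$ we stop. Otherwise we divide by the identity component of the stabilizer of $Y$. This does not change $\codim Y$, and now $Y$ has finite stabilizer. Choose $g\in E^l(\Omega)$ such that $h(Y_\nu-g_\nu)$ is within $1$ of its infimum over all translates, and put
\[ H_Y=H_0+h(Y-g),\qquad H(x)=H_Y+\hh(\pi x-g). \]
The choice of $g$ and the finiteness of the stabilizer give:
\begin{equation}\label{eq:centre}
\text{if $Y-g'$ is defined over $\Omega(H)$ or $\Omega^\circ(H)$, then so are $Y-g$ and $g-g'$.}
\end{equation}
We may assume that one of two cases occurs. Either $H(x)$ is the same scale $H$ for all $x$, and the level is \emph{fixed}. Or the scales $H(x)$ are pairwise different and $H_Y=o(H(x))$, and the level is \emph{moving}.

A fixed level with $H=H_0$ is called \emph{lowest}. In this case we put $g'=g$, $y(x)=\pi x-g$ and $c=\codim Y$, and we stop.

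Otherwise we choose an uncountable subset of $\Sigma$, a point $g'$ and a subspace $W\subset k^l$ such that
\[ \hh\bigl(a\cdot(\pi x-g')\bigr)=o(H(x))\qquad\text{for all $a\in W$ and all $x$ in the subset,} \]
with $\dim W$ as large as possible. Here we require $g'=g$ at a moving level, and $\hh(g'-g)\ll H$ at a fixed level. We have $W\neq k^l$. This is clear at a moving level. At a fixed level, $W=k^l$ would imply that $Y-g'$ is defined over $\Omega^\circ(H)$, and \eqref{eq:centre} would give $H(x)=o(H)$.

Let $z(x)$ and $y(x)$ be the images of $\pi x-g'$ under integral bases of $W$ and of a complement of $W$. Let $c$ be $\codim Y$ minus the codimension of the image of $Y$ in the quotient defined by $W$. It is positive, because the stabilizer is finite. We pass to this quotient and repeat. By \eqref{eq:centre}, the next scale is $o(H(x))$.

We index the levels by $i$. The construction has the following properties.
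\begin{enumerate}
\item[(L1)] $\sum c_i=\codim X$.
\item[(L2)] For all but finitely many $x$, the point $y_i(x)$ lies on a variety of codimension $c_i$ which is algebraic over $z_i(x)$ and a field of definition of $Y_i-g'_i$.
\item[(L3)] Let $a\neq0$. At a moving level, $\hh(a\cdot y_i(x))\asymp H_i(x)$ for all but countably many $x$. At the lowest level, $a\cdot y_i(x)$ takes each value finitely often. At any other fixed level, it takes each value modulo $E(\Omega^\circ(H_i))$ at most countably often.
\end{enumerate}
In (L2) the variety is a component of a fibre of $Y_i-g_i'$, and $z_i(x)$ is empty at the lowest level. In (L3), the second assertion holds because $X$ is transverse. The other two follow from the maximality of $W$, since a value taken uncountably often could be absorbed into $g'$.

Let $\gamma$ be a tuple of points of $E(\Omega)$ which includes the coordinates of all $g_i$ and $g_i'$. Let $\hh^\perp$ be the height of the component orthogonal to the $\FF$-span of $\gamma$.

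\begin{propo}\label{pr:levels}
Let $I$ be a non-empty set of levels which does not contain both the lowest level and a moving level. For all but countably many $x\in\Sigma$, the form
\[ q_x^\perp(a)=\lim\hh^\perp\Bigl(\sum_{i\in I}H_i(x)^{-1/2}\,a_i\cdot y_i(x)\Bigr) \]
has rank at least $c_I=\sum_{i\in I}c_i$. In particular $\rk(x/\gamma)\geq c_I$.
\end{propo}

\begin{proof}
Suppose that there are uncountably many exceptions. By (L3) we can choose $\aleph_1$ of them recursively, with the following properties. The moving scales of each new $x$ differ from the fixed scales and from all earlier scales, and $x$ is not an exception to the first assertion of (L3). At each fixed level, the coordinates of $y_i(x)$ are linearly independent over $k$ modulo the earlier ones, and also modulo $E(\Omega^\circ(H_i))$ if the level is not the lowest.

Divide these points into groups of $m$. For each group, arrange the $y_i(x)$ with $i\in I$ by their scales. This gives a graded point $y$. By (L2),
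\[ \codim Z(y)\geq mc_I-\tau, \]
with $\tau$ independent of $m$. Indeed, at a moving level $Y_i-g_i'$ is defined over $\Omega^\circ(H_i(x))$, and at a fixed level we lose, once, the transcendence degree of its field of definition. Splitting $\hh$ into $\hh^\perp$ and the part along $\gamma$, we also get
\[ \rank q_y\leq m(c_I-1)+\rk\gamma. \]
So for large $m$ all these points satisfy $\rank q_y<\codim Z(y)$. If $I$ does not contain the lowest level, this contradicts Theorem~\ref{th:rank}(1). If it does, all the points $y$ have the same scales, and we contradict Theorem~\ref{th:rank}(2).
\end{proof}

The inequality $\rk(x/\gamma)\geq c_I$ holds for any tuple $\gamma$, since we may enlarge $\gamma$. The restriction on $I$ is the only obstacle to a proof of Conjecture~\ref{con} by our method.

\subsection{Bounded degree}
Let $K=(K_\nu)$ be a sequence of number fields containing $\lambda_\nu$ and $k_\nu$. The elements of $\Omega$ of bounded degree over $K_\nu$ form an algebraically closed field $\Omega_K$.

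\begin{propo}\label{pr:galois}
If the locus $X$ of $x\in E^n(\Omega)$ over $\Omega_K$ is transverse, then $\rk(x/\gamma)\geq\codim X$ for every tuple $\gamma$ over $\Omega_K$.
\end{propo}

\begin{proof}
We may assume that $X\neq E^n$, and that $X_\nu$ and $\gamma_\nu$ are defined over $K_\nu$. The sequences $\sigma=(\sigma_\nu)$ with $\sigma_\nu\in\Gal(\Qb/K_\nu)$ act on $\Omega$. The orbit of $x$ is internal. Its Zariski closure is invariant, hence defined over $\Omega_K$, hence equal to $X$. So the orbit contains a general set $\Sigma$.

Consider one of its levels. The variety $Y-\sigma g=\sigma(Y-g)$ is defined over $\Omega(H_Y)$. So $\hh(\sigma g-g)\ll H_Y$ by \eqref{eq:centre}, and therefore $H(\sigma x)\asymp H(x)$. Thus all levels are fixed. As $\rk(\sigma x/\gamma)=\rk(x/\gamma)$, the result follows from Proposition~\ref{pr:levels} and (L1).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}(3)]
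Suppose that there is a sequence $(E_\nu,V_\nu,K_\nu,Y_\nu)$ of counterexamples with $c=\nu$. After extensions of bounded degree, $E_\nu$ is in Legendre form and $K_\nu\supset k_\nu$. Let $e=\lim e(Y_\nu)$.

Choose $x_\nu\in Y_\nu$ in an algebraic subgroup of dimension at most $e(Y_\nu)$, with the following property: every hypersurface of degree at most $\nu$ which is defined over an extension of $K_\nu$ of degree at most $\nu$ and contains $x_\nu$ also contains $Y_\nu$. It suffices to take $x_\nu$ above a torsion point of $E_\nu^{\dim Y_\nu}$, each $u$-coordinate of which has very large degree over the preceding ones and a field of definition of $Y_\nu$.

Let $X$ be the locus of $x$ over $\Omega_K$. Then $Y_\nu\subset X_\nu\subset V_\nu$ for almost all $\nu$. By \eqref{eq:defect} and Proposition~\ref{pr:galois}, $e(X_\nu)\leq\rk x\leq e$. So $Y_\nu=X_\nu$ by \eqref{eq:opt}. But $X_\nu$ has bounded degree and is defined over an extension of $K_\nu$ of bounded degree, a contradiction.
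\end{proof}

\subsection{Points of rank one}

\begin{propo}\label{pr:one}
Let $X\subset E^n$ be transverse, let $\gamma$ be a tuple, and let $e\geq0$ satisfy $e+\rk\gamma\leq1$. If the points with $\rk(x/\gamma)\leq e$ are dense in $X$, then $\codim X\leq e$.
\end{propo}

\begin{proof}
Suppose that $\codim X>e$, and choose a general set $\Sigma$ of such points. Proposition~\ref{pr:levels}, for a single level, shows that $e\neq0$. So $e=1$, and $\rk x\leq1$ on $\Sigma$. We enlarge $\gamma$ as in Subsection~\ref{ss:levels}, and we discard countably many points without comment.

Consider one level. We have $\hh^\perp(\pi x)\leq\hh(\pi x-g)\leq H(x)$, and Proposition~\ref{pr:levels} for this level gives $\hh^\perp(\pi x)\gg H(x)$. In particular $\hh(\pi x)\gg H_0$. We claim that
\[ \hh(\pi x)\asymp H^*:=H_0+h(Y). \]
If $\hh(\pi x)=o(H^*)$ for infinitely many $x$, then $H_0=o(H^*)$ and $Y$ is defined over $\Omega^\circ(H^*)$, which is absurd. Now suppose that $H^*=o(H')$, where $H'=\hh(\pi x)$. After an isogeny, $\pi x=(z,y)$ with $\hh(z)=o(H')$ and with $y$ graded for the single scale $H'$. As $\rank q_y\leq1$, Theorem~\ref{th:rank}(1) gives $\codim Z(y)=0$. Since $Y$ and $z$ are defined over $\Omega^\circ(H')$, the variety $Y$ contains $\pi x+B$ for some abelian subvariety $B\neq0$. For each $B$ this happens for only finitely many $x$, because the stabilizer of $Y$ is finite. The claim follows.

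As $\rk x\leq1$, the ratio $\theta(x)=\hh^\perp(\pi x)/\hh(\pi x)$ is the same for all levels. So $H_i(x)\asymp\theta(x)H_i^*$ for every level $i$. Hence the levels are all fixed or all moving, and Proposition~\ref{pr:levels} applies to all of them together. It gives $\codim X\leq1$, a contradiction.
\end{proof}

\subsection{Complex multiplication}
Let $U$ be a finite-dimensional $k$-subspace of $E(\Omega)\otimes\QQ$. Let $\rk U$ be the rank of a basis, let $\td U$ be the dimension of its locus over $F_0$, and put
\[ \delta(U)=\rk U+\td U-\dim U. \]
The first two terms are increasing and submodular. So
\begin{equation}\label{eq:sub}
\delta(U+U')+\delta(U\cap U')\leq\delta(U)+\delta(U').
\end{equation}

\begin{propo}\label{pr:delta}
If the $E_\nu$ have CM, then $\delta(U)\geq0$ for all $U$.
\end{propo}

The proof fills this subsection. Put $K_\nu=k_\nu(\lambda_\nu)$ and $\EE=E(\Omega_K)\otimes\QQ$. Complete a basis $\gamma$ of $U\cap\EE$ by a tuple $x$ to a basis of $U$. The locus of $x$ over $\Omega_K$ is transverse, so Proposition~\ref{pr:galois} gives $\delta(U)\geq\delta(U\cap\EE)$. Hence it suffices to consider subspaces of $\EE$.

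Suppose first that $\lambda\in\Qb$. Complete a basis $\gamma$ of $U\cap(E(\Qb)\otimes\QQ)$ by a tuple $x$. The locus $X$ of $x$ over $\Qb$ is transverse, and $\delta(U)=\rk(x/\gamma)-\codim X$. We may assume that $\codim X\geq1$. The points of $X$ whose degree, and whose rank over $\gamma$, are at most those of $x$ form a dense internal set. Take a general subset. If it had a lowest level, then by \eqref{eq:centre}, with $g'=0$, its image under $\pi$ would consist of points of bounded height and bounded degree. By Northcott's theorem these lie in the countable set $E^l(\Qb)$, which is impossible. So Proposition~\ref{pr:levels} applies to all levels, and $\delta(U)\geq0$.

From now on $\lambda\notin\Qb$, so that $k=\QQ$. Let $\ff_\nu$ be the conductor of $\End(E_\nu)$, and let $M_\nu=k_\nu(j_\nu)$ be the ring class field. It is Galois over $\QQ$, and its degree tends to infinity. We refer to \cite{La} for the facts on complex multiplication used below.

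Put $p=7$ and embed $\Qb$ in $\CC_p$. As $j_\nu$ is integral, the Legendre equation has good reduction. Let $t=-u/w$ be the parameter of the formal group. We call $P\in\EE$ \emph{formal} if a non-zero multiple of $P$ lies, for almost all $\nu$, in the disc $|t|\leq|p|^c$, for some fixed $c>0$. Multiplying by a power of $p$, we can take $c=1$. The formal points form a subspace $\EE^f$.

\begin{lem}\label{lem:log}
Let $x\in E^n(\Omega)$ be a basis of $U$. Consider the $\sigma\in\Gal(\Qb/k_\nu)$ for which all coordinates of $\sigma x_\nu$ lie in the disc $|t|\leq|p|$. If the number of the values $\sigma\lambda_\nu$ tends to infinity, then $\delta(U)\geq0$.
\end{lem}

\begin{proof}
Let $\cX\subset\cE^n$ be the closure of $(\lambda,x)$ over $\QQ$, so that $\dim\cX=\td U+1$. Put $r=n-\rk U$. There is an $r\times n$ matrix $B_\nu$ over $\End(E_\nu)$, of rank $r$, with $B_\nu x_\nu=0$. The formal logarithms of the coordinates are analytic on the affinoid subset of $\cX$ given by $|\lambda|=|1-\lambda|=1$ and $|t|\leq|p|$. For an $r\times n$ matrix $B$ over the valuation ring of $\CC_p$, let $A_B$ be the subset where $B\log=0$. All the conjugates in the statement lie on $A_{B_\nu}$.

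The values of $\lambda$ at the points of $A_B$ near which $\lambda$ is constant form a finite set, because $A_B$ has finitely many irreducible components. These sets form a subanalytic family. By Lipshitz and Robinson \cite[Theorem 1.6]{LR}, the finite members of a subanalytic family of subsets of the unit disc have bounded cardinality. So for almost all $\nu$ there is a formal arc in $A_{B_\nu}$, centred at a conjugate of $(\lambda_\nu,x_\nu)$, on which $\lambda$ is not constant.

Let $\mathsf{D}$ be the Picard--Fuchs operator of the Legendre family. By Manin \cite{Ma}, the image under $\mathsf{D}$ of the logarithm of a section is a universal rational expression $\mathsf{m}$ in $\lambda$, the coordinates and their derivatives. This is an identity of power series in $t$, so it also holds $p$-adically. The arcs thus give a point $(\lambda',x')$ of $\cX$ over the ultrapower of $\CC_p((s))$, equipped with the derivation $d/d\lambda'$. It satisfies $B\,\mathsf{m}(x')=0$ for a constant matrix $B$ of rank $r$. The coordinates of $x'$ are independent over $\ZZ$, since those of the centres are.

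By Seidenberg's theorem \cite{Sei}, every finitely generated differential field of characteristic $0$ embeds in a field of meromorphic functions. So we get a holomorphic arc in $\cX(\CC)$ with the same properties. Lift it to an arc $(\tau,z)$ in the universal cover $\mathbb{H}\times\CC^n$ of $\cE^n$. The kernel of $\mathsf{D}$ is spanned by the periods, so $Bz$ is an affine function of $\tau$. Thus the lift lies in an affine space of dimension $n+1-r$.

The arc dominates the base and has independent coordinates. In this situation Gao's Ax--Schanuel theorem \cite[Theorem 1.1]{Gao} says that the dimensions of the Zariski closures of the arc and of its lift add up to at least $n+2$. Hence $\dim\cX\geq r+1$, which is the assertion.
\end{proof}

\begin{lem}\label{lem:kummer}
Let $U\neq0$ have a basis $x$ whose locus over $F_0$ has finite stabilizer. Consider the automorphisms $\sigma$ of $\Omega$ for which there is an isogeny $\iota:\sigma E\to E$ of $p$-power degree with $\iota\sigma U=U$. Then $\sigma j$ takes only finitely many values.
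\end{lem}

\begin{proof}
We may assume that $\iota$ is cyclic, of degree $p^m$, and we must bound $m$. Let $C=\Qb(\lambda,E_{\mathrm{tors}})$. The Legendre models of the curves isogenous to $E$, their torsion points and the isogenies are defined over $C$. So $\sigma C=C$.

The Galois group of $C(x)/C(lx)$ consists of translations which preserve the closure of $x$ over $C$. So its order is bounded independently of $l$, and among the fields $C(lx)$ there is a smallest one. This field $C_U$ depends only on $U$, hence $\sigma C_U=C_U$. Replacing $x$ by a multiple, we have $C_U=C(x)$.

Put $L=\Qb(\lambda,x)$. The group $E(L)$ is finitely generated, by the Lang--N\'eron theorem. The group $\Gal(C_U/L)$ is open in $\mathrm{SL}_2(\widehat\ZZ)$, so its representation $V_pE$ is absolutely irreducible and has trivial $H^1$. By Kummer theory (see \cite{Ri}), the image of the absolute Galois group of $C_U$ in $\Hom(U,V_pE)$ is therefore a lattice $\Lambda$.

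Let $A$ and $A'$ be the automorphisms of $V_pE$ and of $U$ induced by $\iota\sigma$. Conjugation by $\sigma$ shows that $\varphi\mapsto A\varphi A'^{-1}$ maps $\Lambda$ onto itself. So the products of $p$-adic operator norms $\|A\|\,\|A'^{-1}\|$ and $\|A^{-1}\|\,\|A'\|$ are bounded in terms of $\Lambda$. Hence $p^m=\|A\|\,\|A^{-1}\|$ is bounded.
\end{proof}

\begin{proof}[End of the proof of Proposition~\ref{pr:delta}]
Suppose that $\delta(U_0)<0$ for some $U_0\subset\EE$. An isogeny of bounded degree does not change $\delta$. So we may assume that either $p\nmid\ff_\nu$ or $\operatorname{ord}_p\ff_\nu\to\infty$.

If $[\QQ_p(j_\nu):\QQ_p]$ is bounded, all conjugates of a basis of $U_0$ are defined over one finite extension of $\QQ_p$. A fixed multiple of each of them lies in the disc $|t|\leq|p|$, and Lemma~\ref{lem:log} gives a contradiction.

So this local degree tends to infinity. Applying Lemma~\ref{lem:log} with the decomposition group, we see that $\delta\geq0$ on the subspaces of $\EE^f$. Hence $\delta\geq-\dim U_0$ on the subspaces of $U_0+\EE^f$. Among the latter choose $U$ with $\delta(U)$ minimal, and then with $\dim U$ minimal. Then $U\neq0$. The locus of a basis has finite stabilizer, since dividing by the stabilizer gives a subspace with no larger value of $\delta$.

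Let $\sigma$ be a sequence of elements of the $\Gal(\Qb/k_\nu)$, let $\iota:\sigma E\to E$ be an isogeny of $p$-power degree, and put $T=p^{-m}\iota\sigma$ for some $m$. Suppose that
\begin{equation}\label{eq:T}
TP-P\in\EE^f\qquad\text{for all }P\in U.
\end{equation}
Then $TU\subset U_0+\EE^f$ and $\delta(TU)=\delta(U)$. By \eqref{eq:sub}, $\delta(U\cap TU)\leq\delta(U)$, and so $TU=U$. To contradict Lemma~\ref{lem:kummer}, we construct such a $T$ for every $m\geq1$, with pairwise different $\sigma j$. It suffices to check \eqref{eq:T} on a basis.

\emph{First case: $p\nmid\ff_\nu$.} Then $M_\nu/k_\nu$ is unramified above $p$. As the local degree is unbounded, $p$ splits in $k_\nu$, and $E_\nu$ is the canonical lift of its reduction. Let $\sigma$ lift the $m$-th power of Frobenius. The $p^m$-Frobenius morphism lifts to an isogeny $\iota':E\to\sigma E$. The point $\sigma P-\iota'P$ reduces to $0$, and it is defined over a field of bounded ramification index. So it lies in a disc $|t|\leq|p|^c$. If $\iota$ is the dual of $\iota'$, then $TP-P=p^{-m}\iota(\sigma P-\iota'P)$ is formal. The $\sigma j$ are pairwise different, because the local degree is unbounded.

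\emph{Second case: $\operatorname{ord}_p\ff_\nu\to\infty$.} Let $L_0$ be the completion of $M_\nu$, and let $G$ be its Galois group over the completion of $k_\nu$. The inertia group $G^0$ contains, with index at most $p+1$, a cyclic group of order $p^{\operatorname{ord}_p\ff_\nu-1}$. Let $\sigma_0$ generate its subgroup of order $p^m$. It fixes the ring class field of conductor $\ff_\nu/p^m$. This field contains the invariant of a Legendre curve $E'_\nu$ which admits an isogeny $\iota':E_\nu\to E'_\nu$ of degree $p^m$.

We show that $\sigma_0$ is close to the identity, using the ramification groups \cite[Chapters IV, V and XV]{Se}. By class field theory, $[G^l:G^{l+1}]\leq p^2$ for all integers $l\geq0$. Let $l$ be the largest integer with $|G^l|\geq(p+1)p^m$. For almost all $\nu$ we have $l\geq1$, $\sigma_0\in G^l$ and $|G^l|\leq(p+1)p^{m+2}$. By the Hasse--Arf theorem, the index of $G^l$ in the lower numbering is $\int_0^l[G^0:G^s]\,ds\geq|G^0|/|G^l|$. So $|\sigma_0a-a|\leq|p|^c$ for all integers $a$ of $L_0$, with $c>0$ depending only on $m$.

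Let $L/L_0$ be an extension of bounded degree over which $E'_\nu$ and the points $\iota'P$ are defined. Its ring of integers is generated over that of $L_0$ by one element $\alpha$. The conjugate under $\sigma_0$ of the minimal polynomial of $\alpha$ has a root within $|p|^{c/[L:L_0]}$ of $\alpha$. So $\sigma_0$ extends to an automorphism $\sigma$ of $\overline{\QQ}_p$ which moves no integer of $L$ by more than this distance. The same holds for the powers of $\sigma$. As $\sigma$ permutes the at most six Legendre parameters of $E'_\nu$, and $p=7$, we may replace $\sigma$ by $\sigma^{720}$ and assume that $\sigma E'=E'$.

Now $\sigma(\iota'P)-\iota'P$ lies in a disc $|t|\leq|p|^{c'}$ with $c'>0$ fixed. Let $\iota''$ be the dual of $\iota'$, and let $\iota$ be the composition of $\iota''$ with the conjugate isogeny $\sigma(\iota'):\sigma E\to E'$. Then
\[ TP-P=p^{-m}\iota''\bigl(\sigma(\iota'P)-\iota'P\bigr) \]
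is formal. The $\sigma j$ are pairwise different, because $\sigma$ has order $p^m$ on $M_\nu$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:leg}]
Otherwise there is a generic sequence $(\lambda_\nu,x_\nu)$ of such points. The coordinates of $x$ span a space $U$ of dimension $n$ with $\td U=\dim\cX-1$ and $\rk U\leq n-\dim\cX$. So $\delta(U)<0$, contrary to Proposition~\ref{pr:delta}.
\end{proof}

\subsection{Uniform finiteness}

\begin{propo}\label{pr:cm}
Suppose that the $E_\nu$ have CM. Let $X\subset E^n$ be transverse and let $\gamma$ be a tuple. If the points with $\rk(x/\gamma)\leq e$ are dense in $X$, then $\codim X\leq e$.
\end{propo}

\begin{proof}
Let $X$ be defined over a field of finite transcendence degree $\tau$. Choose $m$ of these points which together are generic in $X^m$ over that field. As $X^m$ is transverse, their coordinates span a space $U$ of dimension $mn$. By Proposition~\ref{pr:delta},
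\[ 0\leq\delta(U)\leq(me+\rk\gamma)+(m\dim X+\tau)-mn. \]
We let $m$ tend to infinity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}(1) and (2)]
Suppose that one of the two bounds fails. Then there are an integer $e$ and a sequence $V_\nu\subset E_\nu^N$ of degree at most $D$ such that $V_\nu$ has at least $\nu$ maximal torsion anomalous varieties of relative codimension $e$. Moreover, either all $E_\nu$ have CM or $e\leq1$.

Let $X$ be an irreducible component of the Zariski closure of the internal set $\{x\in V(\Omega):\rk x\leq e\}$. Write it as $X'\times\{\gamma\}$ after an isogeny. The points with $\rk(x/\gamma)\leq e-\rk\gamma$ are dense in $X'$. By Proposition~\ref{pr:cm} or Proposition~\ref{pr:one}, $\codim X'\leq e-\rk\gamma$. So $e(X_\nu)\leq e$ by \eqref{eq:defect}.

For almost all $\nu$, the finitely many varieties $X_\nu$ contain all points of $V_\nu$ which lie in algebraic subgroups of dimension at most $e$. Such points are dense in every maximal $V_\nu$-torsion anomalous variety $Y$ with $e(Y)=e$. So $Y$ lies in some $X_\nu$, and it equals $X_\nu$ by \eqref{eq:opt}. The number of the components $X$ does not depend on $\nu$, and this is a contradiction.

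Finally, if $\codim V=2$, then every $V$-torsion anomalous variety has $e(Y)\leq1$. This gives the last assertion of (2).
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ax} J.~Ax, \emph{Some topics in differential algebraic geometry I: Analytic subgroups of algebraic groups}, Amer. J. Math. \textbf{94} (1972), 1195--1204.

\bibitem{Ba} F.~Barroero, \emph{CM relations in fibered powers of elliptic families}, J. Inst. Math. Jussieu \textbf{18} (2019), 941--956.

\bibitem{BCGT} F.~Barroero, L.~Capuano, T.~Ge, and F.~Tropeano, \emph{Degeneracy loci and unlikely intersections in abelian schemes}, arXiv:2610.06518.

\bibitem{BD} F.~Barroero and G.~A. Dill, \emph{On the Zilber--Pink conjecture for complex abelian varieties}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{55} (2022), 261--282.

\bibitem{BMZ} E.~Bombieri, D.~Masser, and U.~Zannier, \emph{Anomalous subvarieties: structure theorems and applications}, Int. Math. Res. Not. (2007), no.~19.

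\bibitem{Bu} A.~Buium, \emph{Differential characters of abelian varieties over $p$-adic fields}, Invent. Math. \textbf{122} (1995), 309--340.

\bibitem{CVV} S.~Checcoli, F.~Veneziano, and E.~Viada, \emph{On torsion anomalous intersections}, Rend. Lincei Mat. Appl. \textbf{25} (2014), 1--36.

\bibitem{DP} S.~David and P.~Philippon, \emph{Minorations des hauteurs normalis\'ees des sous-vari\'et\'es des puissances des courbes elliptiques}, Int. Math. Res. Pap. (2007), no.~3.

\bibitem{DoP} N.~Dogra and S.~Pandit, \emph{A Buium--Coleman bound for the Zilber--Pink conjecture for curves inside abelian varieties}, arXiv:2608.24474.

\bibitem{Ev} J.-H. Evertse, \emph{An explicit version of Faltings' Product Theorem and an improvement of Roth's lemma}, Acta Arith. \textbf{73} (1995), 215--248.

\bibitem{Fa} G.~Faltings, \emph{Diophantine approximation on abelian varieties}, Ann. of Math. \textbf{133} (1991), 549--576.

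\bibitem{Fe} L.~Ferrigno, \emph{Unlikely intersections with CM abelian varieties in a family and explicit bounds for canonical heights under endomorphisms}, arXiv:2601.05919.

\bibitem{Gao} Z.~Gao, \emph{Mixed Ax--Schanuel for the universal abelian varieties and some applications}, Compos. Math. \textbf{156} (2020), 2263--2297.

\bibitem{GGK} Z.~Gao, T.~Ge, and L.~K\"uhne, \emph{The Uniform Mordell--Lang Conjecture}, Publ. Math. Inst. Hautes \'Etudes Sci., doi:10.5802/pmihes.26.

\bibitem{Go} B.~B. Gordon, \emph{A survey of the Hodge conjecture for abelian varieties}, Appendix B in J.~D. Lewis, A survey of the Hodge conjecture, 2nd ed., Amer. Math. Soc., 1999.

\bibitem{Gu} W.~Gubler, \emph{Tropical varieties for non-archimedean analytic spaces}, Invent. Math. \textbf{169} (2007), 321--376.

\bibitem{GS} W.~Gubler and S.~Stadl\"oder, \emph{Monge--Amp\`ere measures for toric metrics on abelian varieties}, Publ. Math. Besan\c{c}on (2023).

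\bibitem{HP} P.~Habegger and J.~Pila, \emph{O-minimality and certain atypical intersections}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{49} (2016), 813--858.

\bibitem{HV} P.~Hubschmid and E.~Viada, \emph{The elliptic torsion anomalous conjecture in codimension~$2$}, arXiv preprint, 2016.

\bibitem{La} S.~Lang, \emph{Elliptic functions}, 2nd ed., Springer, 1987.

\bibitem{LR} L.~Lipshitz and Z.~Robinson, \emph{One-dimensional fibers of rigid subanalytic sets}, J. Symbolic Logic \textbf{63} (1998), 83--88.

\bibitem{Ma} Yu.~I. Manin, \emph{Rational points on algebraic curves over function fields}, Izv. Akad. Nauk SSSR Ser. Mat. \textbf{27} (1963), 1395--1440.

\bibitem{SA} \emph{On the Zilber--Pink conjecture for complex semiabelian varieties}, preprint, arXiv:2612.22379.

\bibitem{OAI} OpenAI, \emph{The abelian Zilber--Pink conjecture}, preprint, 24 September 2026, \url{https://github.com/openai/math}.

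\bibitem{Ri} K.~A. Ribet, \emph{Kummer theory on extensions of abelian varieties by tori}, Duke Math. J. \textbf{46} (1979), 745--761.

\bibitem{Sei} A.~Seidenberg, \emph{Abstract differential algebra and the analytic case}, I and II, Proc. Amer. Math. Soc. \textbf{9} (1958), 159--164, and \textbf{23} (1969), 689--691.

\bibitem{Se} J.-P. Serre, \emph{Local fields}, Springer, 1979.

\bibitem{Yu} X.~Yuan, \emph{Big line bundles over arithmetic varieties}, Invent. Math. \textbf{173} (2008), 603--649.

\bibitem{YZ} X.~Yuan and S.~Zhang, \emph{Adelic line bundles on quasi-projective varieties}, arXiv:2105.13587.

\bibitem{Zh1} S.~Zhang, \emph{Small points and adelic metrics}, J. Algebraic Geom. \textbf{4} (1995), 281--300.

\bibitem{Zh2} S.~Zhang, \emph{Equidistribution of small points on abelian varieties}, Ann. of Math. \textbf{147} (1998), 159--165.

\bibitem{Zi} B.~Zilber, \emph{Exponential sums equations and the Schanuel conjecture}, J. London Math. Soc. \textbf{65} (2002), 27--44.

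\end{thebibliography}

\end{document}
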